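\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title[Meridional surfaces in pretzel knot exteriors]{Meridional essential surfaces of all types in hyperbolic pretzel knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nogueira's theorem that infinitely many hyperbolic knot exteriors contain meridional essential surfaces of every genus and every positive even number of boundary components, the annulus excepted. The knots are the alternating pretzel knots $P(3,3,q,3,3)$, and all the surfaces are obtained by attaching nested tubes to copies of two Conway spheres.
\end{abstract}

\maketitle

\section{Introduction}

A single knot exterior may contain essential surfaces of infinitely many topological types. Lyon \cite{Lyon} found knots with closed essential surfaces of unbounded genus, and Oertel \cite{Oertel} found the same behavior among Montesinos knots. For surfaces with meridional boundary, Nogueira showed that the genus can be unbounded \cite{N-15}, that the number of boundary components can be unbounded \cite{N-16}, and that the two can be prescribed independently \cite{N-18}. He then proved in \cite[Theorem 1]{N-21} that infinitely many hyperbolic knots have properties (a) and (b) below. The purpose of this paper is to prove that result in an elementary way, with explicit knots.

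\begin{thm}\label{main}
The pretzel knots $K_q=P(3,3,q,3,3)$, with $q\geq 3$ odd, are hyperbolic and pairwise distinct. The exterior of each of them contains
\begin{itemize}
\item[(a)] for every $n\geq 2$, a meridional essential planar surface with $2n$ boundary components;
\item[(b)] for every $g\geq 1$ and $n\geq 1$, a meridional essential surface of genus $g$ with $2n$ boundary components.
\end{itemize}
\end{thm}

\noindent
The proof in \cite{N-21} obtains the genus from a theorem of Lopez-Garc\'ia, places the resulting surfaces in an atoroidal tangle, builds hyperbolic knots with Soma's gluing theorems, and adds boundary components by means of an incompressible branched surface. Here one construction gives all the surfaces. We take one copy of a Conway sphere and $p$ copies of another, and attach nested tubes along longer and longer arcs through a fixed point of the knot. The first $p$ tubes join the spheres into a single sphere with $2p+4$ punctures, and each later tube exchanges two punctures for a handle. An outermost arc argument reduces incompressibility to the case of the first tube, which we check by hand. Apart from textbook facts, we use only Menasco's theorem on the hyperbolicity of alternating knots \cite{Menasco}.\\

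\noindent
Tubing along a knot is a classical operation, used for instance in \cite{Menasco}. The closest earlier work is Oertel's study of closed surfaces in Montesinos link complements. When all denominators are at least $3$, he shows that tubing disjoint incompressible Conway spheres gives an incompressible surface exactly when each tube passes through a rational tangle \cite[Theorem 2]{Oertel}; see also Basilio \cite{Basilio}. Our surfaces are of this kind, with some punctures left open, but we prove their incompressibility directly. Nested tubes on parallel copies of a surface are also how Lopez-Garc\'ia obtains surfaces of high genus with two boundary components, as described in \cite[Section 2]{N-21}. The idea of chaining parallel planar pieces to gain boundary components is taken from \cite{N-16, N-21}. What we add is a choice of spheres for which one nested family of tubes controls both parameters, together with the short verification.\\

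\noindent
Section \ref{section:tangles} proves a lemma on pretzel tangles, Section \ref{section:knots} describes the knots, and Section \ref{section:surfaces} constructs the surfaces and proves Theorem \ref{main}. Everything is smooth and in general position, $N(X)$ is a regular neighborhood of $X$, and $E(K)$ is the exterior of $K$. An \emph{essential} surface in $E(K)$ is a connected, orientable, properly embedded surface that is incompressible, boundary incompressible and not boundary parallel. We mostly work with closed, possibly disconnected, surfaces $F\subset S^3$, and call the points of $F\cap K$ \emph{punctures}. A \emph{compressing disk} for such an $F$ is a disk $D\subset S^3-K$ such that $D\cap F=\partial D$ and $\partial D$ bounds no disk in $F-K$. If there is none, $F$ is \emph{incompressible}.

\section{Twice punctured tori in pretzel tangles}\label{section:tangles}

A \emph{column} of odd length $q>0$ is the 2-string tangle formed by two vertical strands with $q$ right-handed half twists. Its strings join diagonally opposite corners. A \emph{row} is obtained by placing such columns side by side and joining the two right ends of each to the two left ends of the next, without new crossings. Each of the two strings of a row runs from left to right and passes once through each column. It has no self-crossings, so it is unknotted.

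We will use the following consequence of the additivity of knot genus \cite{Schubert}.
\begin{itemize}
\item[($*$)] \emph{If a ball meets a trivial knot in a single properly embedded arc, then this arc is unknotted in the ball.}
\end{itemize}

\begin{lem}\label{lemma:row}
Let $(Q;s\cup t)$ be a row in which two adjacent columns have length $3$, with $s$ either of its strings, and let $V$ be the solid torus $\overline{Q-N(s)}$. Then $\partial V-t$ is incompressible in $V-t$, and $\partial Q-(s\cup t)$ is incompressible in $Q-(s\cup t)$.
\end{lem}

\begin{proof}
We first show that $G=\pi_1(V-t)=\pi_1(Q-(s\cup t))$ is not generated by two elements. In a column of length $3$, any colors $(a,b)$ at the top extend to a Fox 3-coloring with colors $(a,b)$ at the bottom. Color the two given columns by $(a,b)$ and $(b,c)$, everything to their left by $a$, and everything to their right by $c$. These colorings give $27$ homomorphisms from $G$ to the symmetric group on three letters. They all send meridians to transpositions, so they have the same composition with the sign homomorphism. Hence each element of $G$ has at most $3$ possible images, and two generators would allow at most $9$ such homomorphisms.

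Now suppose that $D$ compresses $\partial V-t$ in $V-t$. Cutting $V$ along $D$ gives either a ball $V_0$, or a ball $V_0$ and a solid torus. In both cases $t\subset V_0$, since otherwise $\partial D$ would bound a disk in $\partial V-t$. Therefore $G\cong\pi_1(V_0-t)*\mathbb{Z}$. Regard $Q$ as a ball in $S^3$. As $t$ is unknotted in $Q$, an arc outside $Q$ completes it to a trivial knot, and this knot meets $V_0$ only in $t$. By ($*$), $\pi_1(V_0-t)\cong\mathbb{Z}$. So $G$ has two generators, a contradiction.

Finally, a compressing disk for $\partial Q-(s\cup t)$ separates $s$ from $t$, and we may take it to lie in $V$. Its boundary cuts $\partial V$ into a one-holed torus and a disk containing $\partial t$. Thus it compresses $\partial V-t$, which we have just excluded.
\end{proof}

\section{A family of hyperbolic pretzel knots}\label{section:knots}

Let $q\geq 3$ be odd. The knot $K=K_q$ is obtained from the row with columns of lengths $3,3,q,3,3$ by joining its two top ends with an arc $u$ and its two bottom ends with an arc $v$. Let $A$ be a ball enclosing the first two columns and $B$ a ball enclosing the last two, as in Figure \ref{figure:knot}. Outside $A\cup B$ the knot consists of four arcs, each joining $A$ to $B$: the arcs $u$ and $v$, and the strings $\gamma$ and $\delta$ of the middle column.

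\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[thick, rounded corners=6pt] (-1.2,0.45) rectangle (8.2,1.4);
\draw[thick, rounded corners=6pt] (-1.2,-0.45) rectangle (8.2,-1.4);
\foreach \x/\lab in {0/3, 1.5/3, 3.5/q, 5.5/3, 7/3}{
  \draw[thick, fill=white] (\x-0.4,-0.7) rectangle (\x+0.4,0.7);
  \node at (\x,0) {$\lab$};}
\draw[dashed, rounded corners] (-0.7,-1) rectangle (2.2,1);
\draw[dashed, rounded corners] (4.8,-1) rectangle (7.7,1);
\node at (0.75,0) {$A$};        \node at (6.25,0) {$B$};
\node at (2.65,0.7) {$\gamma$}; \node at (4.35,-0.7) {$\gamma$};
\node at (2.65,-0.7) {$\delta$};\node at (4.35,0.7) {$\delta$};
\node at (3.5,1.62) {$u$};      \node at (3.5,-1.62) {$v$};
\end{tikzpicture}
\caption{The knot $K_q$ and the balls $A$ and $B$. Each box is a column of the indicated length.}
\label{figure:knot}
\end{figure}

\begin{lem}\label{lemma:hyperbolic}
The knots $K_q$ are hyperbolic and pairwise distinct.
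\end{lem}

\begin{proof}
Menasco \cite{Menasco} proved that a knot with a reduced, prime, alternating diagram is a torus knot or is hyperbolic. Our diagram is alternating. One of its checkerboard graphs consists of five paths, of lengths $3,3,q,3,3$, between two vertices. This graph has no loops and no cut vertices, so the diagram is reduced and prime.

The determinant of $K_q$ is the number of spanning trees of this graph, namely $108q+81$, so the knots are distinct. The corresponding checkerboard surface, two disks joined by five odd bands, is a Seifert surface of genus $2$. Torus knots of genus at most $2$ have determinant at most $5$, so $K_q$ is hyperbolic.
\end{proof}

On the projection sphere the five columns are arranged cyclically. Hence each of $\partial A$ and $\partial B$ bounds on both sides a row with two adjacent columns of length $3$. By Lemma \ref{lemma:row}, \emph{the spheres $\partial A$ and $\partial B$ are incompressible}.

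We need one more tangle. Let $C$ be the closure of the complement of the ball $A\cup N(\gamma)\cup B$. It is a ball that meets $K$ in $\delta\cup u\cup v$. We argue with local knots, in the manner of \cite{Lickorish} and of the appendix to \cite{N-21}.

\begin{lem}\label{lemma:three strings}
The sphere $\partial C$ has no compressing disk in $C$.
\end{lem}

\begin{proof}
For $w\in\{\gamma,u,v\}$, let $J_w$ be the knot obtained by joining $\delta$ to $w$ with one crossingless arc in $A$ and another in $B$. The diagrams of $J_u$ and $J_v$ have no crossings, so these knots are trivial. On the other hand, $J_\gamma$ is a $(2,q)$-torus knot, and it meets $A\cup N(\gamma)\cup B$ in an unknotted arc. So $\delta$ is knotted in $C$.

A compressing disk would cut $C$ into two balls, each containing at least one string. The ball $C'$ containing $\delta$ would then miss $u$ or $v$, so one of $J_u$ and $J_v$ would meet $C'$ only in $\delta$. By ($*$), $\delta$ would be unknotted in $C'$, and hence in $C$.
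\end{proof}

\section{Meridional essential surfaces from nested tubes}\label{section:surfaces}

Let $F\subset S^3$ be a closed surface with $2m$ punctures, at least four on each component. Orient $K$ and fix a point $x\in K-F$. Label the punctures $y_1,\ldots,y_m$ going forward from $x$, and $y_{-1},\ldots,y_{-m}$ going backward. Let $\alpha_k$ be the arc of $K$ from $y_{-k}$ to $y_k$ through $x$.

Put $F_0=F$. For $1\leq k\leq m$, the arc $\alpha_k$ meets $F_{k-1}$ only in its ends, and we obtain $F_k$ by \emph{tubing} $F_{k-1}$ along it. That is, we remove small disks around $y_{-k}$ and $y_k$, and join their boundaries by an annulus running along $\alpha_k$. This annulus, the \emph{$k$-th tube}, is thinner than the earlier tubes and passes through them. The surface $F_k$ has $2(m-k)$ punctures.

Closed connected surfaces separate $S^3$, so two different components of $S^3-F_k$ are adjacent to the $k$-th tube. The inner one contains $x$. We denote the closure of the outer one by $O_k$.

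\begin{lem}\label{lemma:tubes}
If $F$ is incompressible and $F_1$ has no compressing disk in $O_1$, then every $F_k$ is incompressible.
\end{lem}

\begin{proof}
Suppose not, and take the least $k\geq 1$ for which $F_k$ has a compressing disk. Let $Y$ be the closure of a component of $S^3-F_k$ containing such a disk. Let $\Delta_1\supset\cdots\supset\Delta_k$ be concentric meridian disks meeting $K$ at $x$, with $\partial\Delta_i$ a core of the $i$-th tube. If $Y\neq O_k$, put $j=k$. If $Y=O_k$, then $k\geq 2$ by hypothesis, and we put $j=k-1$. Let $R=\Delta_j\cap Y$. In the first case $R$ is empty or is the once punctured disk $\Delta_k$. In the second it is the annulus between $\partial\Delta_{k-1}$ and $\partial\Delta_k$.

Choose a compressing disk $D\subset Y$ for which $D\cap R$ has the fewest components. No circle of $D\cap R$ is essential in $R-K$, because a meridian is not null-homotopic in $S^3-K$. No circle or arc of $D\cap R$ cuts off an unpunctured disk from $R$, because surgery of $D$ along an innermost or outermost such disk would give a compressing disk with fewer intersections. So either $D$ misses $\Delta_j$, or $j=k-1$ and $D\cap R$ is a nonempty union of arcs joining the two boundary circles of $R$.

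Cut the tubes numbered $j,\ldots,k$ near $\Delta_j$, and cap the cut ends with once punctured meridian disks. Call the result $F^*$. Retracting the capped half tubes along $K$ is an isotopy from $F^*$ to $F_{j-1}$ that preserves $K$. Hence $F^*$ is incompressible, by the choice of $k$.

Suppose that $D$ misses $\Delta_j$, so that the cutting can be done away from $D$. Then $\partial D$ bounds a disk in $F^*-K$. This disk misses the caps, since they are punctured and disjoint from $\partial D$. So it lies in $F_k-K$, a contradiction.

In the remaining case, let $a$ be an arc of $D\cap R$ that is outermost in $D$, cutting off a disk $D_0$ with $D_0\cap R=a$. Take a product neighborhood $\Delta_{k-1}\times[-2,2]$ of $\Delta_{k-1}=\Delta_{k-1}\times\{0\}$ in which $K$, $F_k$ and $D$ are vertical, and which meets $D_0$ in $a\times[0,2]$. We form $F^*$ by replacing
\[
\partial\Delta_{k-1}\times(-1,1)\ \text{ with }\ \Delta_{k-1}\times\{\pm1\},
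\qquad
\partial\Delta_{k}\times(-2,2)\ \text{ with }\ \Delta_{k}\times\{\pm2\}.
\]
Extend $a$ by a radius of $\Delta_k$ to an arc $r$ ending at $x$, and in $D_0$ replace $a\times[0,2]$ with $r\times[1,2]$. The result is an embedded disk $D_1$ whose interior misses $F^*\cup K$. Its boundary is the union of the arc $\{x\}\times[1,2]$ of $K$ and an arc $\beta$ of $F^*$ joining two punctures.

The frontier of a regular neighborhood of $D_1$, taken on the side of $F^*$ containing $D_1$, is a disk disjoint from $K$. Its boundary bounds a twice punctured disk around $\beta$ in $F^*$. As $F^*$ is incompressible, the component containing $\beta$ must be a twice punctured sphere. But every component of $F-K$ has negative Euler characteristic, and tubing preserves this property. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lemma:hyperbolic}, it remains to construct the surfaces. The pairs $(g,n)$ in (a) and (b) are exactly those with $g\geq 0$, $n\geq 1$ and
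\[
p=g+n-2\geq 0.
\]
Let $T=\partial B$, and let $S_1,\ldots,S_p$ be parallel copies of the punctured sphere $\partial A$, starting with $S_1=\partial A$ and numbered inward. Put
\[
F=T\cup S_1\cup\cdots\cup S_p .
\]
This surface has $4p+4$ punctures, and it is incompressible because its components are. Choose $x$ in the interior of $\gamma$, and orient $K$ so that $\gamma$ runs from $A$ to $B$.

If $p\geq 1$, then $\alpha_1=\gamma$ and $O_1$ is the ball $C$ of Lemma \ref{lemma:three strings}. If $p=0$, then $\alpha_1$ is a string $s$ of the row complementary to $B$, and $O_1$ is the solid torus $V$ of Lemma \ref{lemma:row}. In either case $F_1$ has no compressing disk in $O_1$. By Lemma \ref{lemma:tubes}, $F_k$ is incompressible for $0\leq k\leq 2p+2$.

Going backward from $x$, the knot enters $A$. Going forward, it passes through $B$, leaves along $u$ or $v$, and enters $A$. So the ends of the first $p$ tubes lie on the following spheres:
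\[
\begin{array}{c|cccccc}
k & 1 & 2 & 3 & 4 & \cdots & p\\ \hline
y_{-k} & S_1 & S_2 & S_3 & S_4 & \cdots & S_p\\
y_{k} & T & T & S_1 & S_2 & \cdots & S_{p-2}
\end{array}
\]
For $k\leq p$, the $k$-th tube therefore joins the new sphere $S_k$ to the sphere already assembled from $T,S_1,\ldots,S_{k-1}$. Hence $F_p$ is a single sphere with $2p+4$ punctures. Each further tube keeps the surface connected, raises its genus by one and removes two punctures. Since $p+g=2p+2-n$, the surface $F_{p+g}$ is defined, and it has genus $g$ and $2n$ punctures.

Thus $F_{p+g}\cap E(K)$ is a connected, orientable, incompressible surface of genus $g$ bounded by $2n$ meridians. In a knot exterior, a connected orientable incompressible surface with nonempty essential boundary that is boundary compressible or boundary parallel is an annulus \cite[Section 1]{Waldhausen}. Our surface has Euler characteristic $-2(p+1)<0$, so it is essential.
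\end{proof}

\end{document}
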